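\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal density for phaseless sampling]{Optimal Density for Stable Phaseless Sampling of Real-Valued Signals with Finite Rate of Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many phaseless samples determine the magnitude of a real-valued signal with finite rate of innovation. If each basis signal overlaps at most $\Delta$ basis signals, then $(\Delta+1)/2$ samples per innovation suffice, and this constant is best possible for every $\Delta$. This replaces a quadratic bound of Cheng and Sun and removes their local hypotheses. Local Lipschitz stability holds at every larger density, either under the hypotheses of their stability theorem or for arbitrary periodic generators. For tensor-product splines of orders $N_1,\dots,N_d$ in dimension $d\ge2$, we prove that the critical density is exactly $\prod_i(2-1/N_i)$. It is $7/3$ for piecewise affine signals on the three-direction mesh, and at most $2^d$ for every box spline with linearly independent shifts.
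\end{abstract}

\maketitle

\section{Introduction}

Let $V(\Phi)$ be the space of all real-valued signals
\begin{equation}\label{rep}
f=\sum_{\lambda\in\Lambda}c_\lambda\phi_\lambda
\end{equation}
on a domain $D$, where $\Lambda\subset D$ is discrete, $\phi_\lambda$ is supported within distance $r_0$ of $\lambda$, and the real coefficients $c_\lambda$ are arbitrary. The upper density $D_+(\Lambda)$ is the rate of innovation of these signals \cite{VMB}. We call $\Gamma\subset D$ a \emph{phaseless sampling set} if any $f,g\in V(\Phi)$ with $|f|=|g|$ on $\Gamma$ satisfy $|f|=|g|$ on $D$. A signal that is determined up to a sign by its magnitude on $D$ is called \emph{nonseparable} \cite{CCSW}; it is then determined up to a sign by its phaseless samples on $\Gamma$.

Cheng and Sun \cite{CS} assume that $\Phi$ is locally linearly independent and that $V(\Phi)$ has the local complement property on suitable open sets $T_\theta$. By placing a phase retrievable frame in each $T_\theta$, they obtain in \cite[Theorem 5.2]{CS} a phaseless sampling set with
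\begin{equation}\label{old}
D_+(\Gamma)\le \frac{R(R+1)}2\,N_{\mathcal T}\,D_+(\Lambda).
\end{equation}
Here $R$ is the largest number of points of $\Lambda$ in a ball of radius $2r_0$, and $N_{\mathcal T}$ is the largest number of sets $T_\theta$ on which one basis signal is nonzero. They also show that $D_+(\Gamma)\ge D_+(\Lambda)$ is necessary. For shift-invariant spaces, a quadratic bound without local hypotheses is in \cite[Corollary 3.2]{CJS}.

\begin{question}\label{q1}
What is the best constant in \eqref{old}, and are the local hypotheses needed?
\end{question}

Let $\Delta\le R$ be the largest number of basis signals that overlap a given one, itself included. In Theorem \ref{density.thm} we obtain, without local hypotheses, a phaseless sampling set with
\begin{equation}\label{new}
D_+(\Gamma)\le\frac{\Delta+1}{2}\,D_+(\Lambda).
\end{equation}
The constant is optimal for every $\Delta$, even under the hypotheses of \cite{CS}.

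With additional uniformity assumptions, the sampling sets of \cite{CS} allow stable recovery of $|f|$ in the uniform norm \cite[Theorem 6.2 and Corollary 6.3]{CS}. We consider a stronger property. Call $\Gamma$ \emph{locally stable} if there are constants $C,L$ such that
\begin{equation}\label{local}
\big||f(x)|-|g(x)|\big|\le C\max_{\gamma\in\Gamma\cap B(x,L)}\big||f(\gamma)|-|g(\gamma)|\big|
\end{equation}
for all $f,g\in V(\Phi)$ and $x\in D$. Stable recovery of $f$ itself, up to a sign, depends on the connectivity of $f$; see \cite{CDDL}.

\begin{question}\label{q2}
Does stability require a larger density?
\end{question}

Theorem \ref{stable.thm} shows that an arbitrarily small excess over \eqref{new} is enough. Every sampling set in \cite[Theorem 6.2]{CS} has a locally stable subset of such density. For periodic generators no local or uniformity hypothesis is needed, and every periodic phaseless sampling set is locally stable.

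For a particular space, far fewer samples may suffice. On the line, twice the rate of innovation is the familiar threshold; see \cite{T} for bandlimited signals, \cite{G} for the Gaussian generator, and \cite{WS} for a complete description of the phaseless sampling sets of univariate splines. For tensor-product splines of orders $N_1,\dots,N_d$, the grid in \cite[Corollary 3.6]{CJS} has density $\prod_i(2N_i-1)$. Any construction that puts a phase retrievable frame in each unit cube, as in \cite{CJS,CS}, has density at least $2\prod_iN_i-1$ by \cite{BCE}. We know of no earlier result that gives the critical density of a multivariate spline space.

\begin{question}\label{q3}
What is the smallest density of a phaseless sampling set for multivariate splines?
\end{question}

In Theorem \ref{spline.thm} we prove that for tensor-product splines with $d\ge2$ the answer is
\begin{equation}\label{critical}
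\prod_{i=1}^d\Big(2-\frac1{N_i}\Big),
\end{equation}
and that locally stable sets exist at every larger density. Thus the threshold is larger than $2$ but stays below $2^d$ for all orders. For bicubic splines the required density falls from $31$ to $49/16$. For piecewise affine signals on the three-direction mesh it falls from $10$ to the optimal value $7/3$. We also prove that density $2^d$ suffices for every locally linearly independent generator with centrally symmetric convex support.

Section \ref{prelim} fixes the setting. Sections \ref{density.sec}, \ref{stable.sec} and \ref{spline.sec} treat Questions \ref{q1}, \ref{q2} and \ref{q3} in turn. Appendix \ref{app} contains the counting inequality behind \eqref{critical}.

\section{Preliminaries}\label{prelim}

We work in the setting of \cite{CS}, except that the representation \eqref{rep} need not be unique.

\begin{assumption}
The domain $D$ is a metric space with a Borel measure $\mu$. For every $r\ge0$, its closed balls satisfy
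\[
\sup_{x\in D}\mu(B(x,r))<\infty\quad\text{and}\quad
\liminf_{s\to\infty}\inf_{x\in D}\frac{\mu(B(x,s-r))}{\mu(B(x,s))}=1 .
\]
\end{assumption}

The upper density of $\Gamma\subset D$ is
\[
D_+(\Gamma)=\limsup_{r\to\infty}\,\sup_{x\in D}\frac{\#(\Gamma\cap B(x,r))}{\mu(B(x,r))},
\]
and $D_-(\Gamma)$ is defined with $\liminf$ and $\inf$. On $\R^d$ we use the Euclidean distance and Lebesgue measure.

\begin{assumption}
We have $D_+(\Lambda)<\infty$, and each $\phi_\lambda$ is a nonzero continuous real function that vanishes outside $B(\lambda,r_0)$.
\end{assumption}

These two assumptions stand throughout. They imply that
\[
R_\Lambda(r)=\sup_{x\in D}\#(\Lambda\cap B(x,r))
\]
is finite and grows subexponentially, since for each $\epsilon>0$ we have $\mu(B(x,s))\le(1+\epsilon)\mu(B(x,s-1))$ for all $x$ and all large $s$. They also imply that $D_+(\Gamma)\le CD_+(\Lambda)$ whenever, for some fixed $s$,
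\begin{equation}\label{compare}
\#(\Gamma\cap B(x,r))\le C\,\#(\Lambda\cap B(x,r+s)),\qquad x\in D,\ r\ge0.
\end{equation}

For $A\subset\Lambda$ and $E\subset D$ put
\begin{gather*}
S(\lambda)=\{x:\phi_\lambda(x)\ne0\},\qquad S(A)=\bigcup_{\lambda\in A}S(\lambda),\\
K_x=\{\lambda:\phi_\lambda(x)\ne0\},\qquad K_E=\bigcup_{x\in E}K_x.
\end{gather*}
We call $\lambda$ and $\lambda'$ \emph{adjacent}, written $\lambda\sim\lambda'$, if $S(\lambda)\cap S(\lambda')\ne\emptyset$. In particular $\lambda\sim\lambda$. Connectedness of subsets of $\Lambda$ always refers to this relation. Set
\[
\Delta=\sup_{\lambda\in\Lambda}\#\{\lambda':\lambda'\sim\lambda\}\le R_\Lambda(2r_0).
\]
The generator is \emph{locally linearly independent} on an open set $E$ if $\sum c_\lambda\phi_\lambda=0$ on $E$ forces $c_\lambda=0$ for all $\lambda\in K_E$.

As is usual in real phase retrieval \cite{BCE}, we pass from $f,g$ to
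\[
u=f+g=\sum c_\lambda\phi_\lambda,\qquad v=f-g=\sum d_\lambda\phi_\lambda .
\]
From now on $c_\lambda,d_\lambda$ denote coefficients of $u,v$. We have
\[
f^2-g^2=uv,\qquad \big||f|-|g|\big|=\min(|u|,|v|).
\]
So $\Gamma$ is a phaseless sampling set if and only if $uv=0$ on $\Gamma$ implies $uv\equiv0$ for all $u,v\in V(\Phi)$.

\section{Phaseless sampling with optimal density}\label{density.sec}

This section answers Question \ref{q1}.

\begin{theorem}\label{density.thm}
The space $V(\Phi)$ has a phaseless sampling set satisfying \eqref{new}. Conversely, for every $n\ge1$ there is a periodic generator on $\R$, with $\Delta=R_\Lambda(2r_0)=n$ and satisfying the hypotheses of \cite[Theorem 5.2]{CS}, all of whose phaseless sampling sets have $D_-(\Gamma)\ge\frac{\Delta+1}2D_+(\Lambda)$.
\end{theorem}

The proof uses the lifting to outer products, which is applied to one unit cube in \cite{CJS}. The gain comes from applying it to large sets and counting only adjacent pairs. Let $\Psi(x)$ be the finitely supported vector with entries $\phi_\lambda(x)\phi_{\lambda'}(x)$, indexed by the unordered adjacent pairs. For fixed $u,v$, the value $u(x)v(x)$ is a linear function of $\Psi(x)$.

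\begin{lemma}\label{select.lem}
Every $\Omega\subset D$ has a subset $G$ such that $uv=0$ on $G$ implies $uv=0$ on $\Omega$, and
\begin{equation}\label{count}
\#G'\le\frac{\Delta+1}2\,\#K_{G'}\quad\text{for all }G'\subset G.
\end{equation}
If $K_\Omega$ is finite and each $\phi_\lambda$ is bounded, we can also arrange that
\begin{equation}\label{norming}
\sup_\Omega|uv|\le 2\,\#G\,\max_G|uv|,\qquad u,v\in V(\Phi).
\end{equation}
\end{lemma}

\begin{proof}
Choose $G$ so that the vectors $\Psi(\gamma)$, $\gamma\in G$, form an algebraic basis of the span of $\Psi(\Omega)$. This gives the first property. A set of $k$ indices contains at most $(\Delta k+k)/2$ unordered adjacent pairs, so linear independence gives \eqref{count}. In the finite bounded case, choose the basis so that the modulus of its determinant is at least half of the supremum over all choices, as in Auerbach's lemma. By Cramer's rule, all coordinates of $\Psi(x)$, $x\in\Omega$, in this basis have modulus at most $2$.
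\end{proof}

\begin{proof}[Proof of Theorem \ref{density.thm}]
Let $\Gamma$ be the set given by Lemma \ref{select.lem} for $\Omega=D$. Since $K_{B(x,r)}\subset B(x,r+r_0)$, \eqref{count} gives \eqref{compare} with $C=(\Delta+1)/2$.

For the converse we use a minimal phase retrievable frame of length $n(n+1)/2$, cf.\ \cite{HJLS}. For each set $e\subset\{1,\dots,n\}$ with one or two elements, take a nonzero continuous function $h_e$, the supports being disjoint subsets of $(0,1/10)$. Let $\phi_i=\sum_{e\ni i}h_e$, assign these functions distinct positions in $(0,1/10)$, and let $\Phi$ consist of their integer shifts. With $r_0=1/10$ we have $\Delta=R_\Lambda(2r_0)=D_+(\Lambda)=n$.

The generator is locally linearly independent on $(0,1)$. If $uv=0$ there, then $c_id_i=0$ and $c_id_j+c_jd_i=0$ for all $i,j$, so $u$ or $v$ vanishes on $(0,1)$. This is the local complement property, and the hypotheses of \cite{CS} hold with the sets $(k,k+1)$, $k\in\Z$. Finally,
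\[
\phi_i\phi_j=h_{\{i,j\}}^2\quad(i\ne j),\qquad \phi_i\Big(\phi_i-\sum_{j\ne i}\phi_j\Big)=h_{\{i\}}^2 .
\]
Hence a phaseless sampling set meets every integer shift of the support of every $h_e$. It therefore has at least $n(n+1)/2$ points in each $(k,k+1)$.
\end{proof}

\section{Stable reconstruction of magnitudes}\label{stable.sec}

We now answer Question \ref{q2}. One part of the answer uses the following uniformity condition.

\begin{assumption}\label{uniform}
We have $\|\Phi\|_\infty:=\sup_\lambda\|\phi_\lambda\|_\infty<\infty$. There are sets $E_\theta\subset D$ and a constant $\kappa$ such that every adjacent pair lies in some $K_{E_\theta}$, and
\[
|c_\lambda d_{\lambda'}|\le\kappa\sup_{E_\theta}|uv|\quad\text{for all }\theta,\text{ all }\lambda,\lambda'\in K_{E_\theta}\text{ and all }u,v\in V(\Phi).
\]
\end{assumption}

The hypotheses of \cite[Theorem 6.2]{CS} imply this with $E_\theta=\Gamma_\theta$, the local sampling sets used there. Those hypotheses include the first two requirements. They also say that in every splitting of $\Gamma_\theta$ into two parts, one part has lower frame bound at least $\#\Gamma_\theta/\kappa$ on the coefficient vectors indexed by $K_{\Gamma_\theta}$. Normalize these vectors for $u$ and $v$ to have length one, and split $\Gamma_\theta$ according to whether $|u|\le|v|$. This produces a point with $\min(|u|,|v|)^2\ge1/\kappa$, as required.

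A generator on $\R^d$ is \emph{periodic} if there is a full-rank lattice $\mathcal L$ with $\Lambda+l=\Lambda$ and $\phi_{\lambda+l}=\phi_\lambda(\cdot-l)$ for $l\in\mathcal L$. A \emph{periodic set} is then a finite union of cosets of a full-rank sublattice of $\mathcal L$.

\begin{theorem}\label{stable.thm}
Let $\epsilon>0$, and consider the bound
\begin{equation}\label{neweps}
D_+(\Gamma)\le\Big(\frac{\Delta+1}2+\epsilon\Big)D_+(\Lambda).
\end{equation}
\begin{enumerate}
\item[(i)] If each $\phi_\lambda$ is bounded, there are a set $\Gamma$ satisfying \eqref{neweps} and constants $C,L$ such that
\[
|f(x)^2-g(x)^2|\le C\max_{\Gamma\cap B(x,L)}|f^2-g^2|,\qquad f,g\in V(\Phi),\ x\in D.
\]
\item[(ii)] Under Assumption \ref{uniform}, some locally stable set $\Gamma\subset\bigcup_\theta E_\theta$ satisfies \eqref{neweps}.
\item[(iii)] If $\Phi$ is periodic, then every periodic phaseless sampling set is locally stable, and one of them satisfies \eqref{neweps}.
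\end{enumerate}
\end{theorem}

The constant $(\Delta+1)/2$ is optimal in all three parts, by the example in Theorem \ref{density.thm}. Raising \eqref{local} to the power $p$ and integrating gives the following extension of \cite[Corollary 6.3]{CS}, which concerns $p=\infty$.

\begin{corollary}
If $\Gamma$ is locally stable and $0<p\le\infty$, then
\[
\big\||f|-|g|\big\|_{L^p(\mu)}\le C\sup_{x\in D}\mu(B(x,L))^{1/p}\,\big\||f|-|g|\big\|_{\ell^p(\Gamma)},\qquad f,g\in V(\Phi).
\]
\end{corollary}

\begin{remark}
Estimate \eqref{local} yields a local reconstruction method. Given data $z=|f|+\eta$ on $\Gamma$ and a point $x$, choose $g$ minimizing $\max_{\Gamma\cap B(x,L)}\big||g|-z\big|$. This amounts to a bounded number of linear programs of bounded size, one for each sign pattern, and it gives $\big||g(x)|-|f(x)|\big|\le2C\|\eta\|_\infty$. In the setting of \cite[Theorem 6.2]{CS}, one can restore the discarded samples in this way and then run the linear-complexity algorithm given there.
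\end{remark}

\begin{remark}
Some uniformity is necessary in (ii). The following example uses geometric scaling, in the spirit of \cite{HP}. For each $k\ge3$ take continuous functions $h_1,\dots,h_k$ with disjoint supports in $(k,k+1)$ and $\|h_l\|_\infty=1$. Use on this interval the two basis signals $\phi=\sum_lk^{-l}h_l$ and $\phi'=\sum_lk^{l-k}h_l$. The resulting generator is uniformly bounded and has $\Delta=2$. If $D_+(\Gamma)<\infty$, then for each large $k$ the set $\Gamma$ misses the support of some $h_i$. For $u=k^i\phi$ and $v=k^{k-i}\phi'$, the function $\min(|u|,|v|)$ has maximum $1$ but is at most $1/k$ on $\Gamma$. So no set of finite density is Lipschitz stable.
\end{remark}

To prove Theorem \ref{stable.thm} we cut $\Lambda$ into bounded pieces by the standard ball-growing argument \cite{A}.

\begin{lemma}\label{cut.lem}
For every $\epsilon'>0$ there are $s>0$ and a partition of $\Lambda$ into a set $W$ and sets $\Lambda_k$ of diameter at most $s$, such that points of different $\Lambda_k$ are not adjacent and
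\[
\#(W\cap B(x,r))\le\epsilon'\,\#(\Lambda\cap B(x,r+s)),\qquad x\in D,\ r\ge0.
\]
\end{lemma}

\begin{proof}
Choose an integer $t_0\ge1$ with $R_\Lambda(2r_0t_0)<(1+\epsilon')^{t_0}$, and enumerate $\Lambda$. Take the first unassigned point, and let $U_t$ be the ball of radius $t$ about it in the adjacency graph of the unassigned points. As $\#U_{t_0}\le R_\Lambda(2r_0t_0)$, some $t<t_0$ has $\#U_{t+1}\le(1+\epsilon')\#U_t$. Let $U_t$ be the next $\Lambda_k$, put $U_{t+1}\setminus U_t$ into $W$, and repeat. The conclusions hold with $s=4r_0t_0$, since each $U_{t+1}$ has diameter at most $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable.thm}]
For (i), let the sets $E_\theta$ be the singletons of $D$. For (ii), take them from Assumption \ref{uniform}. Discard all points $x$ with $K_x=\emptyset$. In both cases the elements of $K_{E_\theta}$ are pairwise adjacent; in (ii), take $u=\phi_\lambda$ and $v=\phi_{\lambda'}$ to see this. With the partition of Lemma \ref{cut.lem}, each $E_\theta$ therefore occurs in one of the unions
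\[
\Omega_k=\bigcup\{E_\theta:K_{E_\theta}\subset\Lambda_k\},\qquad
\Omega_w=\bigcup\{E_\theta:w\in K_{E_\theta}\},\quad w\in W.
\]
These sets have uniformly bounded diameters, $K_{\Omega_k}\subset\Lambda_k$, and $\#K_{\Omega_w}\le\Delta$. In particular there is $n_0$ with $\#K_\Omega\le n_0$ for each of these sets $\Omega$. Select $G\subset\Omega$ with \eqref{count} and \eqref{norming}, and let $\Gamma$ be the union of the selected sets. Then \eqref{compare} holds with $C=\frac{\Delta+1}2(1+\epsilon'\Delta)$, which gives \eqref{neweps} for small $\epsilon'$. Part (i) follows from \eqref{norming}.

For (ii), fix one of the sets $\Omega$ and its subset $G$. Call $\lambda,\lambda'$ \emph{tied} if both lie in $K_{E_\theta}$ for an $E_\theta$ in the union defining $\Omega$. By Assumption \ref{uniform} and \eqref{norming}, tied pairs satisfy
\begin{equation}\label{bilinear}
|c_\lambda d_{\lambda'}|\le C_1\max_G|uv|,\qquad C_1=\kappa(\Delta+1)n_0.
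\end{equation}
Put $M=\Delta\|\Phi\|_\infty$ and $\delta=\max_G\min(|u|,|v|)$. Consider a coefficient of largest modulus among all $c_\lambda,d_\lambda$ with $\lambda\in K_\Omega$; by symmetry, say it is $c_{\lambda_0}\ne0$. Then $\max_G|uv|\le M|c_{\lambda_0}|\delta$, so \eqref{bilinear} gives
\begin{equation}\label{small}
|d_{\lambda'}|\le C_1M\delta\quad\text{for every $\lambda'$ tied to $\lambda_0$}.
\end{equation}
Now replace $c_{\lambda_0}$ by zero. If $\gamma\in G\cap S(\lambda_0)$, then all of $K_\gamma$ is tied to $\lambda_0$, so $|v(\gamma)|\le C_1M^2\delta$. At the other points of $G$ nothing changes. Thus $\delta$ increases by at most the factor $C_2=\max(1,C_1M^2)$.

After at most $2n_0$ such steps, all coefficients on $K_\Omega$ vanish. For a tied pair with $c_\lambda d_{\lambda'}\ne0$, apply \eqref{small} at the step where the first of these two coefficients is deleted. In terms of the original $u,v,\delta$, we obtain
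\[
\min(|c_\lambda|,|d_{\lambda'}|)\le C_1MC_2^{2n_0}\delta .
\]
Given $x$ with $K_x\ne\emptyset$, choose $\lambda,\lambda'\in K_x$ maximizing $|c_\lambda|$ and $|d_{\lambda'}|$. Then $\min(|u(x)|,|v(x)|)\le M\min(|c_\lambda|,|d_{\lambda'}|)$. These indices are adjacent, so they are tied in some $\Omega$, which lies within a bounded distance of $x$. This proves \eqref{local}.

For (iii), let $\Gamma$ be a periodic phaseless sampling set, and let $\Omega$ be a fundamental parallelepiped of its period lattice. Regard $\Phi(x)=(\phi_\lambda(x))_\lambda$ as a finitely supported sequence. Then $\Phi(\Omega)$ is a bounded set whose span $E$ is finite-dimensional. Given a splitting $\Gamma=\Gamma_1\sqcup\Gamma_2$, put $E_i=E\cap\operatorname{span}\Phi(\Gamma_i)$.

We claim that $\Phi(\Omega)\subset E_1\cup E_2$. Otherwise, for some $x\in\Omega$, there are linear functionals annihilating $\Phi(\Gamma_1)$ and $\Phi(\Gamma_2)$ respectively, neither of which annihilates $\Phi(x)$. They are given by coefficient sequences, and the corresponding $u,v$ have $uv=0$ on $\Gamma$ and $u(x)v(x)\ne0$, a contradiction.

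Choose finite sets $G_i\subset\Gamma_i$ with $E_i\subset\operatorname{span}\Phi(G_i)$. By the claim, there is $C$ such that
\[
\min(|u(x)|,|v(x)|)\le C\max\Big(\max_{G_1}|u|,\max_{G_2}|v|\Big),\qquad x\in\Omega,\ u,v\in V(\Phi).
\]
The same triple $(G_1,G_2,C)$ serves every splitting that agrees with the given one on $G_1\cup G_2$. Since $\{1,2\}^\Gamma$ is compact, finitely many triples serve all splittings. Taking $\Gamma_1=\{\gamma:|u(\gamma)|\le|v(\gamma)|\}$ gives \eqref{local} on $\Omega$, and hence on $\R^d$ by periodicity.

Finally, apply Lemma \ref{select.lem} to $t\Omega_0$, where $\Omega_0$ is a fundamental parallelepiped of $\mathcal L$ and $t$ is a large integer. The set $G+t\mathcal L$ is a phaseless sampling set. It satisfies \eqref{neweps}, because $\#K_{t\Omega_0}/\mu(t\Omega_0)\to D_+(\Lambda)$.
\end{proof}

\section{Critical density for spline signals}\label{spline.sec}

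In this section $\Lambda=\Z^d$ and $\phi_a=\phi(\cdot-a)$, where $\phi$ is continuous with compact support $Z$ and its shifts are locally linearly independent on every open set. Examples are tensor products of B-splines of orders $N_i\ge2$ and, more generally, continuous box splines with linearly independent shifts \cite{BHR}. The support of a box spline is convex and centrally symmetric.

\begin{theorem}\label{spline.thm}
Let $Z$ and $D_*$ be as in one of the following cases.
\begin{enumerate}
\item[(a)] $d\ge2$, $Z=\prod_{i=1}^d[0,N_i]$ with integers $N_i\ge2$, and $D_*=\prod_{i=1}^d(2-1/N_i)$.
\item[(b)] $d=2$, $Z$ is the hexagon with vertices $\pm e_1,\pm e_2,\pm(e_1+e_2)$, and $D_*=7/3$.
\item[(c)] $Z$ is a centrally symmetric convex body, and $D_*=2^d$.
\end{enumerate}
Then there is a phaseless sampling set with $D_+(\Gamma)\le D_*$. For every $\epsilon>0$ there is a locally stable periodic set with $D_+(\Gamma)\le D_*+\epsilon$.

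In cases {\rm(a)} and {\rm(b)}, every phaseless sampling set has $D_-(\Gamma)\ge D_*$. This holds even if $\Gamma$ is only required to determine the nonseparable signals.
\end{theorem}

\begin{remark}
Letting all $N_i\to\infty$ shows that $2^d$ is the best constant valid for all generators in (c). For a box spline, the proof below gives the lower bound $\Delta/\mu(Z)$, which equals $D_*$ in (a) and (b). We do not know whether this is the critical density for all box splines with linearly independent shifts when $d\ge2$.
\end{remark}

We reduce the construction to a counting problem. For $A,B\subset\Z^d$, let $\mathcal G(A,B)$ be the bipartite graph on disjoint copies of $A$ and $B$ in which $a\in A$ is joined to $b\in B$ when $a\sim b$. Call $(A,B)$ \emph{linked} if $A$ and $B$ are finite, nonempty and connected, and $\mathcal G(A,B)$ is connected.

Let $Z$ be convex with interior $Z^\circ$. Then $S(a)$ is open and dense in $Z^\circ+a$, so $a\sim b$ if and only if $a-b\in Z^\circ-Z^\circ$. A \emph{pattern} $P$ is a periodic set whose points carry periodic positive integer multiplicities. Both the number $P(E)$ of its points in $E$ and its density are counted with multiplicity.

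\begin{proposition}\label{pattern.pr}
Let $Z$ be convex, and let $P$ be a pattern of density $D_*$ such that
\begin{equation}\label{hall}
P\big((Z^\circ+A)\cap(Z^\circ+B)\big)\ge\#A+\#B-1
\end{equation}
for all linked pairs $(A,B)$. Then both existence statements of Theorem \ref{spline.thm} hold.
\end{proposition}

Condition \eqref{hall} is an analogue of the count $2n-1$ for generic frames in $\R^n$ \cite{BCE} and of the interval conditions in \cite{WS}. The first step of the proof is the Schoenberg--Whitney principle for locally linearly independent systems, cf.\ \cite{DSS}.

\begin{proof}
\emph{Step 1: general position.} Say that a finite set $G$ is in general position if, for every $G'\subset G$ and every injection $\pi:G'\to\Z^d$ with $\gamma\in S(\pi(\gamma))$ for all $\gamma\in G'$, the matrix $(\phi_a(\gamma))_{\gamma\in G',\,a\in\pi(G')}$ is nonsingular.

Such a set can be enlarged by a point of any nonempty open set $E$. Indeed, by passing to a neighborhood of a point of $E$ that maximizes $\#K_x$, we may assume that $K_x$ is constant on $E$. Only finitely many new determinants have to be nonzero. Expand one of them along the row of the new point $x$. It is a combination of the $\phi_a(x)$, in which the coefficient of $\phi_{\pi(x)}$ is nonzero by the general position of $G$. By local linear independence, its zero set is closed and nowhere dense in $E$. So a suitable $x\notin G$ exists.

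Let $G$ be in general position, and let $u$ have finite nonempty coefficient support $A$. We claim that
\begin{equation}\label{zeros}
\#\{\gamma\in G\cap S(A):u(\gamma)=0\}\le\#A-1.
\end{equation}
If not, take a minimal nonempty set $G'$ of these zeros with $\#G'\ge\#(A\cap K_{G'})$. By minimality and $G'\subset S(A)$, equality holds, and Hall's theorem gives a bijection $\pi:G'\to A\cap K_{G'}$ with $\gamma\in S(\pi(\gamma))$. The corresponding matrix is nonsingular, so the coefficients of $u$ on $A\cap K_{G'}$ vanish. This is a contradiction.

\emph{Step 2: construction.} Fix an integer $n>\operatorname{diam}Z$. Let $J=\{\pm l^2:l\in\Z\}$ for the first statement. For the second, let $J=M\Z$, where $M$ is large and $P$ is $M\Z^d$-periodic. Put
\[
W=\{a\in\Z^d: a_i\in J+\{0,\dots,n\}\text{ for some }i\}.
\]
Then $D_+(W)=0$ or $D_+(W)\le d(n+1)/M$, respectively. The set $\Z^d\setminus W$ is a union of finite boxes $\Lambda_k$ for which the sets $Z^\circ+\Lambda_k$ are disjoint.

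Replace each point $x$ of $P$ in $Z^\circ+\Lambda_k$, with its multiplicity, by points within distance $1$ of $x$ that lie in $S(a)$ whenever $x\in Z^\circ+a$. The admissible points form a nonempty open set. By Step 1, we can choose the new points distinct and forming a set $G_k$ in general position. For each $w\in W$, add the at most $\Delta(\Delta+1)/2$ points given by Lemma \ref{select.lem} for $\Omega=S(w)$. When $J=M\Z$, make all choices periodically. The resulting set $\Gamma$ has
\[
D_+(\Gamma)\le D_*+\tfrac12\Delta(\Delta+1)D_+(W).
\]
By Theorem \ref{stable.thm}(iii), it remains to prove that $\Gamma$ is a phaseless sampling set.

\emph{Step 3: uniqueness.} Suppose that $uv=0$ on $\Gamma$ and $uv\not\equiv0$. Let $A,B$ be the coefficient supports of $u,v$. Then $\mathcal G(A,B)$ has an edge. If an edge $(a,b)$ had an end in $W$, then $uv$ would vanish on $S(a)\cap S(b)$. By local linear independence, $u$ has no zero on some nonempty open subset of this set. There $v$ vanishes, which gives $d_b=0$, a contradiction.

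Hence a component $(A_0,B_0)$ of $\mathcal G(A,B)$ that contains an edge lies in one $\Lambda_k$. Restrict the coefficients of $u,v$ to $A_0,B_0$. The new product equals $uv$ on $S(A_0)\cap S(B_0)$ and is zero elsewhere, so it still vanishes on $\Gamma$.

Now consider all pairs $u,v$ with coefficient supports $A,B\subset\Lambda_k$ such that $uv=0$ on $\Gamma$ and $\mathcal G(A,B)$ has an edge. Choose one minimizing $\#A+\#B$. The restriction just used shows that $\mathcal G(A,B)$ is connected. The parts of $u$ belonging to different components of $A$ are nonzero on disjoint sets, so minimality also shows that $A$ is connected, and likewise $B$. Thus $(A,B)$ is linked. By \eqref{hall}, the set $G_k\cap S(A)\cap S(B)$ has at least $\#A+\#B-1$ points. Each is a zero of $u$ or $v$, whereas \eqref{zeros} allows at most $\#A+\#B-2$ such points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spline.thm}]
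\emph{The lower bound.} Suppose that $\#(\Gamma\cap S(a))<\Delta$ for some $a$. Then a nontrivial combination $v$ of the $\Delta$ signals $\phi_b$, $b\sim a$, vanishes on $\Gamma\cap S(a)$. Put $f=v+t\phi_a$ and $g=v-t\phi_a$, where $t\ne0$ is such that $\phi_a$ has a nonzero coefficient in $f$. Then $f^2-g^2=4t\phi_av$ vanishes on $\Gamma$, but not on $S(a)$, by local linear independence. The coefficient support of $f$ is connected, so $f$ is nonseparable by \cite[Corollary 3.4]{CS}.

Thus every $S(a)$ must contain at least $\Delta$ samples. Summing over $a$ gives $D_-(\Gamma)\ge\Delta/\max_x\#K_x$. In (a) we have $\Delta=\prod(2N_i-1)$ and $\#K_x\le\prod N_i$. In (b) we have $\Delta=7$ and $\#K_x\le3$. This proves the lower bound. It remains to find a pattern of density $D_*$ satisfying \eqref{hall} in each case.

\emph{Case {\rm(a)}.} For $x\in\Z^d$, give the center of the cube $x+[0,1]^d$ the multiplicity $m(x)$ defined in \eqref{m.def}. This pattern has density $D_*$, and \eqref{hall} is Theorem \ref{box.thm}.

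\emph{Case {\rm(b)}.} Here $Z^\circ+a$ is the open star of $a$ in the three-direction mesh. Put one point at the center of each triangle. Double it in the triangles with vertices $k,k+e_1,k+e_1+e_2$, where $3\mid k_1+k_2$. The density is $7/3$, and every lattice point is a vertex of a doubled triangle.

Let $(A,B)$ be linked, and consider the triangles having a vertex in $A$ and a vertex in $B$, possibly the same one. Let $F$ be a component of this family under the relation of sharing an edge. Let $A_F,B_F$ be the sets of its vertices in $A,B$, and put $n_F=\#A_F+\#B_F$. Gluing the triangles of $F$ along common edges only gives a connected surface with boundary. If it has $\nu$ vertices, $\nu_0$ of them interior, and Euler characteristic $\chi\le1$, then $\#F=\nu+\nu_0-2\chi$. A point of $A_F\cap B_F$ has all six of its triangles in $F$, so $n_F\le\nu+\nu_0$.

We claim that $P(F)\ge n_F-1$. This is clear if $n_F<\nu+\nu_0$. It also holds if $A_F\cap B_F\ne\emptyset$, since $F$ then contains a doubled triangle. In the remaining case, every vertex is on the boundary and lies in exactly one of $A_F,B_F$. An edge from $A_F$ to $B_F$ is interior, so there are at least two boundary cycles. Then $\chi\le0$, and the claim follows.

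Every edge of $\mathcal G(A,B)$ lies in some $\mathcal G(A_F,B_F)$, and a spanning tree has at most $n_F-1$ edges there. Summing the claim over $F$ gives \eqref{hall}.

\emph{Case {\rm(c)}.} Let $z$ be the center of $Z$, and take $P=z+\frac12\Z^d$. If $a\sim b$, then $z+(a+b)/2$ lies in both $Z^\circ+a$ and $Z^\circ+b$. It therefore suffices to find a spanning tree of $\mathcal G(A,B)$ whose edges $(a,b)$ have distinct sums $a+b$. Take a spanning tree minimizing the sum of the Euclidean lengths $|a-b|$.

Suppose that two of its edges satisfy $a+b=a'+b'$ and $|a'-b'|\le|a-b|$. Then $a-b\ne a'-b'$ and
\[
a-b'=a'-b=\tfrac12\big((a-b)+(a'-b')\big).
\]
Since $Z^\circ-Z^\circ$ is convex, $(a,b')$ and $(a',b)$ are edges of $\mathcal G(A,B)$. Both are strictly shorter than $(a,b)$. Delete $(a,b)$ from the tree. The path $a,b',a',b$ joins the two remaining parts, and its middle edge lies within one part. So one of the two shorter edges reconnects the tree, contradicting minimality.
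\end{proof}

\appendix
\section{A counting inequality for boxes}\label{app}

Fix integers $N_i\ge2$. For $a\in\Z^d$ let $Q(a)=a+\prod_i\{0,\dots,N_i-1\}$, and let $Q(A)=\bigcup_{a\in A}Q(a)$. Thus $a\sim b$ means that $Q(a)\cap Q(b)\ne\emptyset$. Put $F(A,B)=Q(A)\cap Q(B)$. Let $O=\prod_iN_i\Z$ and $H=O+(1,\dots,1)$, and define
\begin{equation}\label{m.def}
p(x)=2^{\#\{i:\,N_i\nmid x_i\}},\qquad m=p+\chi_O-\chi_H,
\end{equation}
where $\chi_E$ is the indicator function of $E$. A function evaluated at a finite set means its sum over that set. Each $Q(a)$ contains exactly one point of $O$ and one of $H$, and $m(Q(a))=\prod_i(2N_i-1)$. We use the same notation in every dimension.

\begin{theorem}\label{box.thm}
If $d\ge2$ and $(A,B)$ is linked, then $m(F(A,B))\ge\#A+\#B-1$.
\end{theorem}

For finite $A,B$, let $n(A,B)$ be the number of nonisolated vertices of $\mathcal G(A,B)$. An \emph{independent set} will mean a set of nonisolated vertices that spans no edge. A component $A_0$ of $A$ is \emph{small} if $Q(A_0)\subset Q(B)$ and $Q(A_0)$ contains exactly one point of $H$. Small components of $B$ are defined symmetrically. The pair $(A,B)$ is \emph{regular} if it has no small component.

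\begin{proposition}\label{ind.pr}
Let $A,B\subset\Z^d$ be finite, and put $F=F(A,B)$.
\begin{enumerate}
\item[(I)] $n(A,B)\le(p+\chi_O)(F)$.
\item[(II)] If $(A,B)$ is regular, then $2\,\#I\le(2p-\chi_H)(F)$ for every independent set $I$.
\item[(III)] If $(A,B)$ is regular and $d\ge2$, then $n(A,B)\le m(F)$.
\end{enumerate}
\end{proposition}

The proposition implies Theorem \ref{box.thm}. A linked pair has $n(A,B)=\#A+\#B$, so (III) applies if it is regular. Otherwise $A$ or $B$, being connected, is itself small. Then $F$ contains exactly one point of $H$, and (I) applies.

We prepare the proof in dimension one, with order $N$. Let $t(j)=1$ if $N\nmid j$ and $t(j)=0$ otherwise, so that $p=1+t$. For an integer interval $R$ with at least $N$ points, let $R^-$ and $R^+$ be its first and its last $N$ points, and put
\[
\tau_R=\tfrac12\,t\cdot(\chi_{R^-}+\chi_{R^+}).
\]
Then $\tau_R(R)=N-1$. For $j\in R$, the value $\tau_R(j)$ does not increase when $R$ is enlarged, and
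\begin{equation}\label{tau1}
\tau_R(j)=1\quad\text{implies}\quad R\subset[j-N+1,\,j+N-1].
\end{equation}

Let $X,Y\subset\Z$ be finite unions of intervals of $N$ points. A \emph{run} of a set is a maximal interval in it. A run is \emph{enclosed} in another set if that set contains the run and both neighboring integers. For $j\in X\cap Y$ define
\[
\sigma_{X,Y}(j)=\begin{cases}
\tau_R(j)&\text{if $j$ lies in a run $R$ of $Y$ enclosed in $X$},\\
-\tau_R(j)&\text{if $j$ lies in a run $R$ of $X$ enclosed in $Y$},\\
0&\text{otherwise}.
\end{cases}
\]
The first two cases exclude each other, and $\sigma_{Y,X}=-\sigma_{X,Y}$.

\begin{lemma}\label{one.lem}
As long as $j\in X\cap Y$, the value $\sigma_{X,Y}(j)$ is nondecreasing in $X$ and nonincreasing in $Y$. If $X=Q(A)$, then
\[
\#\{a\in A:Q(a)\cap Y\ne\emptyset\}\le\sum_{j\in X\cap Y}\big(1+\sigma_{X,Y}(j)\big).
\]
\end{lemma}

\begin{proof}
If the run of $Y$ through $j$ is enclosed in $X$, it stays enclosed when $X$ grows and $Y$ shrinks, and it can only get shorter. So the positive part of $\sigma_{X,Y}(j)$ is monotone as stated. The negative part is treated symmetrically.

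Let $R$ be a run of $X\cap Y$, and let $e\in\{0,1,2\}$ be the number of its two neighbors that lie outside $X$. At most $\#R+(1-e)(N-1)$ intervals $Q(a)\subset X$ meet $R$. If $e=0$, then $R$ is a run of $Y$ enclosed in $X$, and $\sigma_{X,Y}(R)=N-1$. If $e=1$, then $\sigma_{X,Y}(R)=0$. If $e=2$, then $\sigma_{X,Y}(R)\ge-(N-1)$. Summing over $R$ proves the inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ind.pr}]
Each $x\in F\cap O$ lies in $Q(a)\cap Q(b)$ for some edge $(a,b)$, and different $x$ give disjoint edges. Hence every independent set satisfies
\begin{equation}\label{match}
\#I\le n(A,B)-\chi_O(F).
\end{equation}
Thus (I) implies $\#I\le p(F)$, and (III) implies (II) when $d\ge2$. We argue by induction on $d$.

\emph{Step 1: dimension one.} Put $X=Q(A)$ and $Y=Q(B)$. Adding the inequalities of Lemma \ref{one.lem} for $A$ and for $B$ gives $n(A,B)\le2\,\#F$, which is (I).

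Let $I=I_A\sqcup I_B$ be independent, so that $Q(I_A)$ and $Q(I_B)$ are disjoint. Apply the lemma to $(I_A,Y)$ and to $(I_B,X)$, and use monotonicity. This gives
\[
\#I\le\sum_{j\in F}\big(1+|\sigma_{X,Y}(j)|\big).
\]
So (II) follows if $2\,|\sigma_{X,Y}|(R)\le2t(R)-k$ for every run $R$ of $F$, where $k=\#(R\cap H)$. Since $t=1$ on $H$, this is clear when $\sigma_{X,Y}$ vanishes on $R$. Otherwise $R$ is a run of one of $X,Y$ enclosed in the other, and $|\sigma_{X,Y}|(R)=N-1$. If $k=1$, the intervals making up this run would give a small component. Hence $k\ge2$, and $t(R)\ge(N-1)(k-1)+1$ yields
\[
2t(R)-k\ge2(N-1)+(k-2)(2N-3)\ge2(N-1).
\]

\emph{Step 2: slicing.} Let $d\ge2$ and $N=N_d$. For $y,z\in\Z^{d-1}$ define the subsets of $\Z$
\begin{gather*}
X_y=Q(\{k:(y,k)\in A\}),\qquad Y_z=Q(\{k:(z,k)\in B\}),\\
X^*_z=\bigcup_{y\sim z}X_y,\qquad Y^*_y=\bigcup_{z\sim y}Y_z.
\end{gather*}
For $j\in\Z$ put $A_j=\{y:j\in X_y\}$ and $B_j=\{z:j\in Y_z\}$. The slice of $F$ at height $j$ is $F_j=F(A_j,B_j)$. A vertex $y\in A_j$ is nonisolated in $\mathcal G(A_j,B_j)$ exactly when $j\in Y_y^*$, and similarly for $z\in B_j$. Give the nonisolated vertices the weights
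\[
\alpha_j(y)=1+\sigma_{X_y,Y^*_y}(j),\qquad\beta_j(z)=1+\sigma_{Y_z,X^*_z}(j),
\]
which lie in $\{0,\frac12,1,\frac32,2\}$. For $U\subset A_j$ and $V\subset B_j$, let $L_j(U,V)$ be the total weight of the nonisolated vertices of $\mathcal G(U,V)$. A point $(y,k)\in A$ is nonisolated in $\mathcal G(A,B)$ exactly when $Q(k)$ meets $Y_y^*$. So Lemma \ref{one.lem}, applied to each column of $A$ and of $B$, gives
\begin{equation}\label{slice}
n(A,B)\le\sum_jL_j(A_j,B_j).
\end{equation}

For an edge $(y,z)$ of $\mathcal G(A_j,B_j)$, monotonicity gives
\[
\alpha_j(y)+\beta_j(z)\le2+\sigma_{X_y,Y_z}(j)+\sigma_{Y_z,X_y}(j)=2.
\]
For $s=1,\dots,4$, let $I_s$ consist of the nonisolated vertices of $\mathcal G(U,V)$ with $\alpha_j(y)\ge s/2$ or $\beta_j(z)\ge(5-s)/2$, according to their side. Each $I_s$ is therefore independent, and
\begin{equation}\label{layers}
L_j(U,V)=\tfrac12(\#I_1+\#I_2+\#I_3+\#I_4).
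\end{equation}

If $N\mid j$, all weights equal $1$, and (I) in dimension $d-1$ gives
\begin{equation}\label{thin}
L_j(A_j,B_j)\le(p+\chi_O)(F_j).
\end{equation}
If $N\nmid j$, then \eqref{layers}, \eqref{match} and (I) in dimension $d-1$ give
\begin{equation}\label{thick}
L_j(A_j,B_j)\le2p(F_j).
\end{equation}
Inserting these bounds in \eqref{slice} proves (I) in dimension $d$.

\emph{Step 3: the slices that meet $H$.} Let $(A,B)$ be regular and $j\equiv1\pmod N$. We show that
\begin{equation}\label{save}
L_j(U,V)\le(2p-\chi_H)(F(U,V))
\end{equation}
whenever $U$ and $V$ are unions of components of $A_j$ and $B_j$. Using this in place of \eqref{thick} for these $j$, together with \eqref{slice} and \eqref{thin}, proves (III).

We use induction on $\#U+\#V$. If $(U,V)$ is regular, \eqref{save} follows from \eqref{layers} and (II) in dimension $d-1$. Otherwise, by symmetry, $U$ has a small component $U_0$, which is also a component of $A_j$. Then $F(U,V)$ is the disjoint union of $F(U\setminus U_0,V)$ and $Q(U_0)$. Since the weights are nonnegative,
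\[
L_j(U,V)\le L_j(U\setminus U_0,V)+L_j(U_0,V).
\]
It is therefore enough to prove
\begin{equation}\label{last}
L_j(U_0,V)\le2p(Q(U_0))-1.
\end{equation}

Let $\mathcal N$ be the set of all points of $\Z^{d-1}$ adjacent to $U_0$, and put $\nu=\#\mathcal N$. By \eqref{match} and (I) for the pair $(U_0,\mathcal N)$, we have $\nu\le p(Q(U_0))$. Consider the sets $I_s$ for $(U_0,V)$. Suppose that the part $J$ of $I_s$ on the side of $U_0$ is nonempty. Then its other part avoids $J+\{-e_1,0,e_1\}\subset\mathcal N$, a set of at least $\#J+2$ points, so $\#I_s\le\nu-2$. In every case $\#I_s\le\nu$.

Suppose that \eqref{last} fails. Then \eqref{layers} gives $\#I_1\ge\nu-1$, so $I_1$ lies on the side of $V$. Hence all but at most one $z\in\mathcal N$ lie in $V$ and have $\beta_j(z)=2$. Call these $z$ \emph{good}. By the definition of $\beta_j$ and \eqref{tau1}, the run $R_z$ of $X_z^*$ through $j$ satisfies
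\begin{equation}\label{good}
R_z\subset Y_z\cap[j-N+1,\,j+N-1]\quad\text{for every good }z.
\end{equation}

Put $A_0=\{(y,k)\in A:y\in U_0,\ j\in Q(k)\}$, and let $q$ be the point of $H$ in $Q(U_0)$. The set $A_0$ is nonempty, and all its boxes contain $(q,j)\in H$. So $A_0$ is connected and $Q(A_0)$ contains exactly one point of $H$.

Take $(y,k)\in A_0$ and $(x,i)\in Q((y,k))$. At least two points $z$ satisfy $x\in Q(z)$, and they all lie in $\mathcal N$, so one of them is good. For this $z$, the interval $Q(k)\subset X_z^*$ contains $j$. Hence $i\in Q(k)\subset R_z\subset Y_z$, and so $(x,i)\in Q(B)$.

Suppose also that $(x,i)\in Q((y',k'))$ with $(y',k')\in A$. Then $y'\sim z$, and the interval $Q(k')\subset X_z^*$ contains $i$, so $Q(k')\subset R_z$. By \eqref{good}, this interval of $N$ points contains $j$. Thus $y'\in A_j$, and $y'\sim y$ gives $y'\in U_0$. Therefore $(y',k')\in A_0$.

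We have shown that $A_0$ is a small component of $A$, contrary to the regularity of $(A,B)$. This proves \eqref{last} and completes the induction.
\end{proof}

\end{document}
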